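# Sharp and degree-independent p-multigrid convergence for Hybrid High-Order methods on polytopal meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Pietro and Hössjer proved that the non-inherited $p$-multigrid W-cycle for the condensed Hybrid High-Order (HHO) system of degree $k$, with $N$ smoothing steps, contracts by a factor $O(k^{7/4}/N)$. We improve this to $O(k/N)$ for the same method, and we show that with Richardson smoothing a number of steps proportional to $k$ is necessary. We then remove the dependence on $k$ altogether, on polytopal meshes in two and three dimensions, by using vertex-patch smoothing and an averaged prolongation. A two-level version needs only one smoothing step, and requires neither elliptic regularity nor quasi-uniformity. We also sharpen their error estimates, answer their question on traces of the elliptic projector, and prove degree-independent quasi-optimality on simplicial meshes.

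## 1. Known and new results

Consider $-\Delta u=f$ in $\Omega$, $u=0$ on $\partial\Omega$, discretized by the HHO scheme of Di Pietro and Hössjer [DH]. Let $k_1<\dots<k_L=k$ be the degrees of a $p$-multigrid hierarchy, and put $\sigma_j=k_j/k_{j-1}$. For convex $\Omega$, quasi-uniform meshes and sufficiently large $N$, [DH, Theorem 4.1] bounds the spectral radius of the non-inherited W-cycle by

$$\rho\le \frac{C\kappa}{C\kappa+N},\qquad \kappa=\max_j\sigma_j^{5/4}k_j^{7/4}.$$

To my knowledge this is the best previous $p$-multigrid bound for a polytopal method. The closest related results are the following.

- For polytopal discontinuous Galerkin (DG) methods the corresponding factor is $k^2$ [AHHSV]. The bounds for virtual elements [AMV] and for polytopal Schwarz methods [AHPS] also depend on the degree.
- The $h$-multigrid theories for HHO in [DDKMR] and [BM] are uniform in $h$, but do not give uniformity in $k$. The second uses patch smoothers on polytopal meshes.
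- Degree-independent patch preconditioners are known for conforming and DG methods on simplices and tensor-product cells [Pa, SMPZ, LZ]. They rely on conforming high-order polynomial spaces, which general polytopal meshes lack. Polylogarithmic bounds for hybrid DG on tetrahedra are given in [SL].

We obtain the following values of $\kappa$.

| Smoother | Prolongation | $\kappa$ | Result |
|---|---|---|---|
| standard | injection | $\max_j\sigma_j^{5/4}k_j^{7/4}$ | [DH] |
| standard | injection | $\max_j\sigma_jk_j$, which is sharp | Theorems 1(a), 2 |
| vertex patch | injection | $\max_j\sigma_j(k_j-k_{j-1})$ | Theorem 1(b) |
| vertex patch | averaged | $1$ | Theorem 1(c) |

Theorem 3 gives a degree-independent two-level method on nonconvex domains and locally refined meshes.

For the discretization error, [DH] proves the energy rate $(h/k)^{m-1}$ for $u\in H^m$, $2\le m\le k+1$, improving on [ADR, DE]. It also proves a skeleton estimate that loses a factor $k^{1/4}$, and it leaves open the optimal rate for the classical scheme based on the potential reconstruction. Theorem 4 extends the range to $m=k+2$, removes the loss, and covers the classical scheme. On simplicial meshes it gives a best-approximation estimate with no regularity assumption and a constant independent of $k$. Quasi-optimality with degree-dependent constants was proved for a variant of HHO in [EZ].

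The main new tool is Lemma 4: multiplication by a Lipschitz function, followed by projection, is bounded on the HHO space uniformly in $k$.

## 2. Setting and statements

### 2.1 Meshes

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polytope. The mesh has cells $T\in\mathcal T$ of diameter $h_T$, planar faces, and skeleton $\Gamma$. We put $h=\max h_T$ and $\mathsf h|_T=h_T$.

As in [DH], the mesh is regular in the sense of [DD, Definition 1.9]. Thus there is a shape-regular conforming simplicial mesh $\mathcal S$ such that each cell $T$ is a union of simplices of diameter comparable to $h_T$, and each face is a union of faces of $\mathcal S$. We assume that each cell is star-shaped with respect to a ball $B(x_T,\varrho h_T)$, with $\varrho>0$ fixed. This is automatic for the convex cells of [DH].

Some results also use the following assumption of [DH].

**(Q)** $\Omega$ is convex and the mesh is quasi-uniform.

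Under (Q), the solution of the Poisson problem satisfies $|u|_2\lesssim\|f\|$.

Constants in $\lesssim$ and $\simeq$ may depend on $\Omega$ and on the parameters in the mesh and smoother assumptions. They never depend on $h$, the degrees, the number of levels, or $N$. Round brackets denote volume $L^2$ products. Angle brackets denote $L^2$ products on $\partial T$ or $\Gamma$.

### 2.2 The scheme

Let $k\ge1$. Write $\Pi^k$ and $\pi^k$ for the $L^2$ projections onto polynomials of total degree at most $k$ on cells and on faces. Write $\varpi$ for the cellwise elliptic projection onto $\mathbb P^{k+1}$.

A *pair of degree $k$* on $T$ is $\underline v=(v,\mu)$, where $v\in\mathbb P^k(T)$ and $\mu$ is a polynomial of degree at most $k$ on each face of $T$. For $\tau\in H^1(T)^d$ put

$$D_T(\underline v,\tau)=-(v,\operatorname{div}\tau)_T+\langle\mu,\tau\cdot\mathbf n\rangle_{\partial T}=(\nabla v,\tau)_T+\langle\mu-v,\tau\cdot\mathbf n\rangle_{\partial T}.$$

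The gradient $G\underline v\in(\mathbb P^k)^d$ is defined by $(G\underline v,\tau)_T=D_T(\underline v,\tau)$ for all $\tau\in(\mathbb P^k)^d$. The potential $\mathsf p\underline v\in\mathbb P^{k+1}$ has the same mean as $v$, and $\nabla\mathsf p\underline v$ is the $L^2$ projection of $G\underline v$ onto $\nabla\mathbb P^{k+1}$. The local energy of [DH] is

$$\|\underline v\|_{k,T}^2=\|G\underline v\|_T^2+s_T(\underline v,\underline v),\qquad s_T(\underline v,\underline v)=\frac{k}{h_T}\big\|\mu-v-\pi^k(1-\Pi^k)\mathsf p\underline v\big\|_{\partial T}^2 .$$

The interpolant $I_kw=(\Pi^kw,\pi^kw)$ satisfies $GI_kw=\Pi^k\nabla w$ and $\mathsf pI_kw=\varpi w$.

Let $M_k$ be the space of facewise polynomials of degree at most $k$ on $\Gamma$ that vanish on $\partial\Omega$. Let $V_k=\mathbb P^k(\mathcal T)\times M_k$, with norm $\|\cdot\|_k^2=\sum_T\|\cdot\|_{k,T}^2$ and associated inner product $\underline a_k$. The HHO solution $\underline u_h=(u_h,\mu_h)\in V_k$ satisfies $\underline a_k(\underline u_h,\underline v)=(f,v)$ for all $\underline v\in V_k$.

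Static condensation gives the form

$$a_k(\mu,\mu)=\langle A_k\mu,\mu\rangle=\min_v\|(v,\mu)\|_k^2\qquad(\mu\in M_k).$$

The minimizer is denoted by $U_k\mu$. The pair $(U_k\mu,\mu)$ is $\underline a_k$-orthogonal to all pairs $(v,0)$.

### 2.3 The solvers

A *smoother* on $M_k$ is a symmetric operator $R$ with $0<R\le A_k^{-1}$. Its error operator is $S=1-RA_k$. We call $R$ *standard* if $R\gtrsim\lambda_{\max}(A_k)^{-1}$. An example is Richardson's smoother $R=\lambda_{\max}(A_k)^{-1}$.

For a vertex $z$ of $\mathcal S$, the *star* of $z$ is the set of interior mesh faces whose closure contains $z$. Fix a family of *patches*, that is, sets of interior faces, such that:

- each star is contained in a patch;
- each patch has boundedly many faces;
- each face lies in boundedly many patches.

The maximal stars are the natural choice.

For a subspace $X\subset M_k$, define $B_Xg\in X$ by $a_k(B_Xg,\nu)=\langle g,\nu\rangle$ for all $\nu\in X$. Let $X_\omega\subset M_k$ consist of the functions supported on the patch $\omega$. The *patch smoother* is

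$$R=n_0^{-1}\sum_\omega B_{X_\omega},$$

where $n_0\lesssim1$ is the maximum, over cells, of the number of patches containing a face of that cell. Cellwise Cauchy–Schwarz gives $a_k(\sum\nu_\omega,\sum\nu_\omega)\le n_0\sum a_k(\nu_\omega,\nu_\omega)$ for $\nu_\omega\in X_\omega$. Hence $R\le A_k^{-1}$.

Once the patch matrices are factorized, applying $R$ costs $O(k^{2(d-1)}\#\mathcal T)$ operations. This is the same order as a multiplication by the assembled matrix $A_k$.

Let $W=\mathbb P^1(\mathcal S)\cap H_0^1(\Omega)$. For $v\in L^2(\Omega)$, define $Jv\in W$ by averaging, at each interior vertex, the values of $\Pi^1v$ from the adjacent simplices. For $l<k$, a prolongation $P:M_l\to M_k$ is either the *injection* or the *averaged prolongation* $P=\pi^kJU_l$.

The non-inherited W-cycle has error operators $E_1=0$ and

$$E_j=S_j^N\big[1-P_j(1-E_{j-1}^2)A_{k_{j-1}}^{-1}P_j^*A_{k_j}\big]S_j^N, \tag{1}$$

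where $P_j^*$ is the $L^2(\Gamma)$ adjoint. This is the usual W-cycle of [BPX], in which both coarse iterations act on the coarse residual equation. We read the algorithm of [DH] in this way, since their theorem is deduced from [BPX].

### 2.4 Results

**Theorem 1 (W-cycle).** *Assume (Q). Define $\kappa$ as follows.*

*(a) For standard smoothers and injection, $\kappa=\max_j\sigma_jk_j$.*

*(b) For patch smoothers and injection, $\kappa=\max_j\sigma_j(k_j-k_{j-1})$.*

*(c) For patch smoothers and averaged prolongation, $\kappa=1$.*

*There is a constant $C$ such that, for all $N\ge C\kappa$ and all $j$,*

$$\rho(E_j)\le\frac{C\kappa}{C\kappa+N}.$$

In (c) the degrees are arbitrary. In particular, one may pass directly from degree $k$ to degree $1$.

**Theorem 2 (sharpness).** *Assume (Q) and $d=2$. Let the mesh be a conforming triangulation with an interior edge. With Richardson smoothing and injection, for all $j\ge2$ and $N\ge1$,*

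$$\rho(E_j)\ge1-\frac{CN}{\sigma_jk_j}.$$

In this setting, the least $N$ for which every $\rho(E_j)$ is at most $1/2$ is therefore comparable to $\max_j\sigma_jk_j$, for every sequence of degrees.

**Theorem 3 (one smoothing step, without (Q)).** *Let $R$ be the patch smoother, and let $X$ be a subspace with $\pi^kW\subset X\subset M_k$. There is a constant $c>0$ such that*

$$cA_k^{-1}\le R+B_X\le2A_k^{-1},\qquad \rho\big(S^N(1-B_XA_k)S^N\big)\le1-c\quad\text{for all }N\ge1.$$

The space $\pi^kW$ has dimension $O(\#\mathcal T)$. If every mesh face is a face of $\mathcal S$, one may also take $X=M_1$. In two dimensions this can always be arranged by joining $x_T$ to the vertices of $T$.

For $u\in H^2(\Omega)$ put

$$\eta_k(u)^2=\sum_T(h_T/k)^2\min_{q\in\mathbb P^{k+1}}|u-q|_{2,T}^2 .$$

Standard approximation theory [BS, ADR] gives $\eta_k(u)\le C_m(h/k)^{m-1}\|u\|_{H^m(\mathcal T)}$ for $2\le m\le k+2$.

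**Theorem 4 (errors).** *Let $f\in L^2(\Omega)$.*

*(a) If $u\in H^2(\Omega)$, then $\|\underline u_h-I_ku\|_k\lesssim\eta_k(u)$. The same holds, in its own energy norm, for the scheme in which $\nabla\mathsf p$ replaces $G$.*

*(b) Under (Q),*

$$\|u_h-\Pi^ku\|\lesssim(h/k)\,\eta_k(u),\qquad\|\mu_h-\pi^ku\|_\Gamma\lesssim(h/k)^{1/2}\eta_k(u)\lesssim(h/k)^{3/2}\|f\|.$$

*(c) On conforming simplicial meshes, with no regularity assumption on $u$,*

$$\|\underline u_h-I_ku\|_k^2+\sum_T\|\nabla(u-\mathsf p\underline u_h)\|_T^2\lesssim\sum_T\Big[\min_{q\in\mathbb P^{k+1}}\|\nabla(u-q)\|_T^2+\frac{h_T^2}{k^2}\|f-\Pi^kf\|_T^2\Big].$$

## 3. Polynomial trace estimates

In Sections 3 and 4 we work on one cell $T$. We write $h=h_T$ and $y=x-x_T$, and unlabelled norms are those of $L^2(T)$. Besides the usual Poincaré and trace inequalities, we use three known results.

**(T1)** For $m\in\{1,2\}$, $n\ge1$ and $w\in H^m(T)$, there is $q\in\mathbb P^n$ with $|w-q|_i\lesssim(h/n)^{m-i}|w|_m$ for $i=0,1$ [BS, ADR]. The seminorm on the right is obtained from the version with full norms by scaling and the Bramble–Hilbert lemma.

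**(T2)** If $\phi$ is Lipschitz on $\overline T$ and $n\ge1$, there is $q\in\mathbb P^n$ with $\|\phi-q\|_\infty\lesssim h\operatorname{Lip}(\phi)/n$. This is Jackson's theorem, applied to a Lipschitz extension of $\phi$ to a cube.

**(T3)** Let $h=1$. The regularized Poincaré operator $\mathcal R$ of Costabel and McIntosh [CM, §§3–4] is bounded from $L^2(T)^d$ to $H^1(T)$ and from $H^{-1}(T)^d$ to $L^2(T)$. Moreover, $v-\mathcal R\nabla v$ is constant for every $v\in L^2(T)$.

The bounds in (T3) are uniform in $T$. Indeed, after translation $\mathcal R$ is the restriction to $T\subset B(0,1)$ of one pseudodifferential operator of order $-1$, which depends only on $d$ and $\varrho$. Elements of $L^2(T)$ and $H^{-1}(T)$ extend to $\mathbb R^d$ with the same norm.

Star-shapedness gives $\varrho h\le y\cdot\mathbf n\le h$ on $\partial T$. The divergence theorem then gives the Rellich-type relation

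$$\varrho h\|e\|_{\partial T}^2\le\int_{\partial T}e^2\,y\cdot\mathbf n=d\|e\|^2+2(e,y\cdot\nabla e),\qquad e\in H^1(T). \tag{2}$$

**Lemma 1.**

*(a) Let $n\ge1$ and $-1\le l<n$, with $\mathbb P^{-1}=\{0\}$. If $q\in\mathbb P^n$ is orthogonal to $\mathbb P^l$, then $\|q\|_{\partial T}^2\lesssim n(n-l)h^{-1}\|q\|^2$.*

*(b) For $w\in H^1(T)$, $\|w-\Pi^kw\|_{\partial T}^2\lesssim(h/k)\|\nabla w\|^2$.*

*(c) For $w\in H^2(T)$, $\|\nabla(w-\varpi w)\|_{\partial T}^2\lesssim(h/k)|w|_2^2$.*

*(d) If $h\operatorname{Lip}(\phi)\lesssim1$ and $q\in\mathbb P^k$, then $\|(1-\Pi^k)(\phi q)\|_{\partial T}^2\lesssim(k/h)\|q\|^2$.*

On simplices, (a) is due to Dong and Wadhawan [DW] and (b) to Chernov [Ch]; see also [MW]. On star-shaped cells, (b) is announced in [DH] as a result communicated by S. Lemaire. Part (c), applied to $w$ minus a polynomial, answers the question in [DH, Remark 3.2].

*Proof.* (a) Write $q=\sum_{i=l+1}^nq_i$, with $q_i\in\mathbb P^i$ orthogonal to $\mathbb P^{i-1}$. By Euler's identity, $y\cdot\nabla q_i-iq_i\in\mathbb P^{i-1}$. So (2) gives $\varrho h\|q_i\|_{\partial T}^2\le(2i+d)\|q_i\|^2$. The triangle and Cauchy–Schwarz inequalities yield

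$$\varrho h\|q\|_{\partial T}^2\le\sum_{i=l+1}^n(2i+d)\,\|q\|^2 .$$

(b) Let $e=w-\Pi^kw$. Since $y\cdot\nabla$ preserves $\mathbb P^k$, we have $(e,y\cdot\nabla e)=(e,y\cdot\nabla w)$. Insert $\|e\|\lesssim(h/k)\|\nabla w\|$ into (2).

(c) After subtracting an affine function, we may assume $\|\nabla w\|\lesssim h|w|_2$. Let $e=w-\varpi w$. Summing (2) over the components of $\nabla e$ gives

$$\varrho h\|\nabla e\|_{\partial T}^2\le(d-2)\|\nabla e\|^2+2(\nabla e,\nabla(y\cdot\nabla e)).$$

Since $y\cdot\nabla\varpi w\in\mathbb P^{k+1}$, the last product equals $(\nabla e,\nabla(y\cdot\nabla w))$. Now use $\|\nabla e\|\lesssim(h/k)|w|_2$ and $\|\nabla(y\cdot\nabla w)\|\lesssim h|w|_2$.

(d) Choose $m$ with $2^m\le k<2^{m+1}$. By (T2) there are $\phi_i\in\mathbb P^{2^i}$ with $\|\phi-\phi_i\|_\infty\lesssim2^{-i}$ for $0\le i\le m$. Put $\phi_{-1}=\phi(x_T)$. Then

$$(1-\Pi^k)(\phi q)=\sum_{i=0}^m(1-\Pi^k)\big((\phi_i-\phi_{i-1})q\big)+(1-\Pi^k)\big((\phi-\phi_m)q\big).$$

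The $i$th summand lies in $\mathbb P^{k+2^i}$, is orthogonal to $\mathbb P^k$, and has $L^2(T)$ norm $\lesssim2^{-i}\|q\|$. By (a), its boundary norm is $\lesssim2^{-i/2}(k/h)^{1/2}\|q\|$. These bounds are summable in $i$.

For the remainder, (a) with $l=-1$ gives

$$\|(\phi-\phi_m)q\|_{\partial T}+\|\Pi^k((\phi-\phi_m)q)\|_{\partial T}\lesssim k^{-1}\cdot kh^{-1/2}\|q\|.\qquad\square$$

## 4. The local HHO norm

Lemma 1(b) gives

$$(k/h)\|\pi^k(1-\Pi^k)\mathsf p\underline v\|_{\partial T}^2\lesssim\|\nabla\mathsf p\underline v\|^2\le\|G\underline v\|^2.$$

As in [DH], it follows that

$$\|\underline v\|_{k,T}^2\simeq\|G\underline v\|^2+(k/h)\|\mu-v\|_{\partial T}^2. \tag{3}$$

Since $\pi^kw-\Pi^kw=\pi^k(w-\Pi^kw)$ on $\partial T$, and $s_T$ vanishes on $I_k\mathbb P^{k+1}$, we also have

$$\|I_kw\|_{k,T}\lesssim\|\nabla w\|,\qquad s_T(I_kw,I_kw)^{1/2}\lesssim\|\nabla(w-\varpi w)\|. \tag{4}$$

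Finally, $\nabla v\in(\mathbb P^k)^d$, so for all $\tau\in H^1(T)^d$,

$$D_T(\underline v,\tau)=(G\underline v,\tau)+\langle\mu-v,(\tau-\Pi^k\tau)\cdot\mathbf n\rangle_{\partial T}. \tag{5}$$

**Lemma 2.** *For $1\le l<k$ put $\beta(k,l)=k(k-l)/l$. Every pair of degree $l$ satisfies*

$$\|\underline v\|_{k,T}^2\lesssim\beta(k,l)\|\underline v\|_{l,T}^2. \tag{6}$$

*For $k\ge1$, every pair of degree $k$ satisfies*

$$|D_T(\underline v,\tau)|\lesssim\|\underline v\|_{k,T}\|\tau\|\qquad\text{for all }\tau\in(\mathbb P^{k+2})^d, \tag{7}$$

$$\|\mu\|_{\partial T}^2\lesssim(h/k)\|\underline v\|_{k,T}^2+(k/h)\|v\|^2. \tag{8}$$

*Proof.* Let $\underline v$ have degree $l$ and let $\tau\in(\mathbb P^k)^d$. By (5) and (3) in degree $l$, and Lemma 1(a),

$$|D_T(\underline v,\tau)|\lesssim\Big(1+(h/l)^{1/2}\big(k(k-l)/h\big)^{1/2}\Big)\|\underline v\|_{l,T}\|\tau\|.$$

This bounds the gradient of degree $k$. Also $(k/h)\|\mu-v\|_{\partial T}^2\lesssim(k/l)\|\underline v\|_{l,T}^2$. Together these prove (6). Since $\beta(k+2,k)\le6$, (7) follows.

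Integrating $(\nabla v,yv)$ by parts gives

$$\int_{\partial T}\mu^2\,y\cdot\mathbf n=\int_{\partial T}(\mu-v)^2\,y\cdot\mathbf n+d\|v\|^2+2D_T(\underline v,yv).$$

Since $yv\in(\mathbb P^{k+1})^d$, (3) and (7) imply

$$\|\mu\|_{\partial T}^2\lesssim(h/k)\|\underline v\|_{k,T}^2+h^{-1}\|v\|^2+\|\underline v\|_{k,T}\|v\|.$$

Young's inequality gives (8). $\square$

The bound $\|\nabla v\|\lesssim\sqrt k\,\|\underline v\|_{k,T}$ is one source of loss in [DH]. The next lemma replaces it.

**Lemma 3.** *For every pair of degree $k$ there is $w\in\mathbb P^k$ with*

$$\|\nabla w\|+(k/h)\|v-w\|+(k/h)^{1/2}\|\mu-w\|_{\partial T}\lesssim\|\underline v\|_{k,T}.$$

*Proof.* By scaling, take $h=1$. For $\tau\in H_0^1(T)^d$ we have $D_T(\underline v,\tau)=(\nabla v,\tau)$. So (5), (3) and Lemma 1(b) give

$$\|\nabla v-G\underline v\|_{H^{-1}(T)}\lesssim k^{-1}\|\underline v\|_{k,T}.$$

Put $\tilde w=v-\mathcal R(\nabla v-G\underline v)$. This function differs from $\mathcal RG\underline v$ by a constant. By (T3),

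$$\|\nabla\tilde w\|+k\|v-\tilde w\|\lesssim\|\underline v\|_{k,T}.$$

Let $w\in\mathbb P^k$ approximate $\tilde w$ as in (T1) with $m=1$. This gives the first two bounds.

For the third, apply (8) to $\underline v-I_kw=(v-w,\mu-w)$. By (4), this pair has norm $\lesssim\|\underline v\|_{k,T}$. $\square$

Let $\bar w$ be the mean of $w$. The Poincaré and trace inequalities give

$$h^{-1}\|v-\bar w\|+h^{-1/2}\|\mu-\bar w\|_{\partial T}\lesssim\|\underline v\|_{k,T},\qquad\text{and hence}\qquad\|v\|\lesssim h\|(v,0)\|_{k,T}. \tag{9}$$

**Lemma 4 (multipliers).** *Let $\|\phi\|_\infty+h\operatorname{Lip}(\phi)\lesssim1$. For a pair of degree $k$ put $\underline v^\phi=(\Pi^k(\phi v),\pi^k(\phi\mu))$. Then*

$$\|\underline v^\phi\|_{k,T}\lesssim\|\underline v\|_{k,T}+h^{-1}\|v\|.$$

*Proof.* We bound the two terms in (3). For $\tau\in(\mathbb P^k)^d$,

$$(G\underline v^\phi,\tau)=-(\phi v,\operatorname{div}\tau)+\langle\phi\mu,\tau\cdot\mathbf n\rangle=D_T(\underline v,\phi\tau)+(v,\nabla\phi\cdot\tau).$$

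By (5), Lemma 1(d) and (3),

$$|D_T(\underline v,\phi\tau)|\lesssim\big(\|G\underline v\|+(k/h)^{1/2}\|\mu-v\|_{\partial T}\big)\|\tau\|\lesssim\|\underline v\|_{k,T}\|\tau\|.$$

Since $|(v,\nabla\phi\cdot\tau)|\lesssim h^{-1}\|v\|\|\tau\|$, this gives the required bound for $G\underline v^\phi$.

Next, take $w$ from Lemma 3. On $\partial T$,

$$\pi^k(\phi\mu)-\Pi^k(\phi v)=\pi^k\big[\phi(\mu-v)+(1-\Pi^k)(\phi w)+(1-\Pi^k)(\phi(v-w))\big].$$

Apply (3), Lemma 1(b) and Lemma 1(d) to the three terms, respectively. The boundary norm is at most a constant times

$$(h/k)^{1/2}\big[\|\underline v\|_{k,T}+\|\nabla(\phi w)\|+(k/h)\|v-w\|\big].$$

By Lemma 3, the bracket is $\lesssim\|\underline v\|_{k,T}+h^{-1}\|v\|$. $\square$

## 5. Proof of Theorem 4

From now on, $h$ is the global mesh size and unlabelled norms are those of $L^2(\Omega)$. Put $\underline e=(e,\epsilon)=\underline u_h-I_ku$.

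**(a)** Let $u\in H^2(\Omega)\cap H_0^1(\Omega)$ and $\underline v\in V_k$. The normal fluxes of $\nabla u$ cancel on interior faces, and $\mu=0$ on $\partial\Omega$. Hence $(-\Delta u,v)=\sum_TD_T(\underline v,\nabla u)$. By (5),

$$(-\Delta u,v)-\underline a_k(I_ku,\underline v)=\sum_T\big[\langle\mu-v,(\nabla u-\Pi^k\nabla u)\cdot\mathbf n\rangle_{\partial T}-s_T(I_ku,\underline v)\big].$$

Each summand is unchanged when a polynomial of degree $k+1$ is subtracted from $u|_T$. So (3), (4), (T1) and Lemma 1(b) give

$$|(-\Delta u,v)-\underline a_k(I_ku,\underline v)|\lesssim\eta_k(u)\|\underline v\|_k. \tag{10}$$

Taking $\underline v=\underline e$ proves the first claim.

For the scheme based on $\nabla\mathsf p$, the equivalence (3) holds with $\nabla\mathsf p$ in place of $G$, by the same proof. Moreover, $(\nabla\mathsf pI_ku,\nabla\mathsf p\underline v)_T=D_T(\underline v,\nabla\varpi u)$ and $(\nabla v,\nabla(u-\varpi u))_T=0$. So the identity above holds with $\nabla\varpi u$ in place of $\Pi^k\nabla u$. Lemma 1(c) finishes the proof.

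**(b)** Let $z\in H_0^1(\Omega)$ solve $-\Delta z=e$, so that $|z|_2\lesssim\|e\|$. By (10) and part (a),

$$\big|\,\|e\|^2-\underline a_k(\underline e,I_kz)\big|\lesssim(h/k)|z|_2\,\eta_k(u).$$

Using $(f,z)=(\nabla u,\nabla z)$ and orthogonality, as in [ADR, DH], we find

$$\underline a_k(\underline e,I_kz)=-(f-\Pi^kf,z-\Pi^kz)+(\nabla u-\Pi^k\nabla u,\nabla z-\Pi^k\nabla z)-\sum_Ts_T(I_ku,I_kz).$$

Each term is $\lesssim(h/k)|z|_2\,\eta_k(u)$ in absolute value. This follows from (T1), (4) and $\|f-\Pi^kf\|_T\lesssim\min_{q\in\mathbb P^{k+1}}|u-q|_{2,T}$. Hence $\|e\|\lesssim(h/k)\eta_k(u)$. Now (8) gives

$$\|\epsilon\|_\Gamma^2\lesssim(h/k)\|\underline e\|_k^2+(k/h)\|e\|^2\lesssim(h/k)\eta_k(u)^2.$$

Finally, $\eta_k(u)\le(h/k)|u|_2\lesssim(h/k)\|f\|$.

**(c)** Let $RT_n=(\mathbb P^n)^d+x\mathbb P^n$. We use the degree-robust, unbalanced local–global bound of Ern, Gudi, Smears and Vohralík [EGSV]. For every $\xi\in H(\operatorname{div},\Omega)$, it provides $\tau\in H(\operatorname{div},\Omega)$, cellwise in $RT_{k+1}$, with $\operatorname{div}\tau=\Pi^{k+1}\operatorname{div}\xi$ and

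$$\|\xi-\tau\|^2\lesssim\sum_T\Big[\min_{\zeta\in RT_k}\|\xi-\zeta\|_T^2+\frac{h_T^2}{(k+1)^2}\|(1-\Pi^k)\operatorname{div}\xi\|_T^2\Big].$$

Take $\xi=\nabla u$. Then $(f,v)=\sum_TD_T(\underline v,\tau)$ for all $\underline v\in V_k$, so

$$\|\underline e\|_k^2=\sum_T\big[D_T(\underline e,\tau-\Pi^k\nabla u)-s_T(I_ku,\underline e)\big].$$

Since $RT_{k+1}\subset(\mathbb P^{k+2})^d$, (7) and (4) give

$$\|\underline e\|_k^2\lesssim\|\tau-\nabla u\|^2+\|\nabla u-\Pi^k\nabla u\|^2+\sum_T\|\nabla(u-\varpi u)\|_T^2.$$

The claim follows from $\nabla\mathbb P^{k+1}\subset(\mathbb P^k)^d\subset RT_k$ and $u-\mathsf p\underline u_h=u-\varpi u-\mathsf p\underline e$. $\square$

## 6. The patch splitting and the proof of Theorem 3

Let $q=\Pi^1v$. The standard estimate for nodal averaging [KP] is

$$\sum_T\big(\|\nabla(q-Jv)\|_T^2+h_T^{-2}\|q-Jv\|_T^2\big)\lesssim\sum_Th_T^{-1}\|[q]\|_{\partial T}^2,$$

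where $[q]$ is the jump, or the trace on $\partial\Omega$. With inverse and approximation estimates in degree one, it implies

$$\|Jv\|+\|\mathsf h\nabla Jv\|\lesssim\|v\|,\qquad\|\nabla(u-Ju)\|+\|\mathsf h^{-1}(u-Ju)\|\lesssim h|u|_2 \tag{11}$$

for $v\in L^2(\Omega)$ and $u\in H^2(\Omega)\cap H_0^1(\Omega)$.

Now let $\underline v=(v,\mu)\in V_k$. On each cell, $q-\bar w=\Pi^1(v-\bar w)$. So (9) and the inverse estimates in degree one give

$$\|\nabla q\|_T+h_T^{-1}\|v-q\|_T+h_T^{-1/2}\|\mu-q\|_{\partial T}\lesssim\|\underline v\|_{k,T}.$$

Since $\mu$ is single-valued and vanishes on $\partial\Omega$, we have $[q]=[q-\mu]$. Therefore

$$\|\nabla Jv\|+\|\mathsf h^{-1}(v-Jv)\|\lesssim\|\underline v\|_k. \tag{12}$$

**Lemma 5.** *Let $R$ be the patch smoother and put $|g|_R^2=\langle Rg,g\rangle$. For $g\in M_k$ and $\underline v=(v,\mu)\in V_k$,*

$$|\langle g,\mu\rangle|\lesssim|g|_R\big(\|\underline v\|_k+\|\mathsf h^{-1}v\|\big), \tag{13}$$

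$$|\langle g,\mu-\pi^kJv\rangle|\lesssim|g|_R\|\underline v\|_k. \tag{14}$$

*Proof.* Let $\psi_z$ be the hat functions of all vertices of $\mathcal S$, including those on the boundary. They sum to one. They satisfy the hypothesis of Lemma 4 on each cell, because $|\nabla\psi_z|\lesssim h_T^{-1}$ on $T$ and the rescaled cells are uniformly bi-Lipschitz to a ball.

Put $\mu_z=\pi^k(\psi_z\mu)$. Then $\mu=\sum_z\mu_z$, and $\mu_z$ is supported on the star of $z$. Hence $\mu_z\in X_{\omega(z)}$ for some patch $\omega(z)$.

Each cell meets boundedly many supports of hat functions. So the minimum defining $a_k$ and Lemma 4 give

$$\sum_za_k(\mu_z,\mu_z)\le\sum_z\|\underline v^{\psi_z}\|_k^2\lesssim\|\underline v\|_k^2+\|\mathsf h^{-1}v\|^2.$$

Also $\langle g,\mu_z\rangle^2\le\langle B_{X_{\omega(z)}}g,g\rangle\,a_k(\mu_z,\mu_z)$. Each patch occurs for boundedly many $z$ with $\mu_z\ne0$. Cauchy–Schwarz now gives (13).

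For (14), apply (13) to $\underline v-I_kJv=(\Pi^k(v-Jv),\,\mu-\pi^kJv)$ and use (4) and (12). $\square$

*Proof of Theorem 3.* Write $\|\cdot\|_a$ for the $a_k$-norm. The upper bound follows from $R\le A_k^{-1}$ and $B_X\le A_k^{-1}$.

Given $\mu\in M_k$, put $\mu_0=\pi^kJU_k\mu\in X$. By (4) and (12), $\|\mu_0\|_a\lesssim\|\mu\|_a$. By (14),

$$\langle g,\mu\rangle=\langle g,\mu-\mu_0\rangle+\langle g,\mu_0\rangle\lesssim\langle(R+B_X)g,g\rangle^{1/2}\|\mu\|_a.$$

Taking $\mu=A_k^{-1}g$ gives $cA_k^{-1}\le R+B_X$.

The operator $Z=B_XA_k$ is the $a_k$-orthogonal projection onto $X$. If $Z\mu=0$, the lower bound with $g=A_k\mu$ reads $c\|\mu\|_a^2\le a_k((1-S)\mu,\mu)$. Since $0\le S\le1$ in the $a_k$ inner product,

$$\|S^N\mu\|_a^2\le a_k(S\mu,\mu)\le(1-c)\|\mu\|_a^2.$$

Hence $\|S^N(1-Z)S^N\|_a=\|S^N(1-Z)\|_a^2\le1-c$. $\square$

## 7. Proof of Theorem 1

Assume (Q). Fix degrees $1\le l<k$, a prolongation $P:M_l\to M_k$, and $g\in M_k$. We shall estimate

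$$\Theta(g)=\big|\langle g,(A_k^{-1}-PA_l^{-1}P^*)g\rangle\big|.$$

We do this by comparing the load $g$, on both levels, with a single volume load $f$ that we are free to choose.

**Lemma 6.** *Let $f\in L^2(\Omega)$ be arbitrary, and let $u\in H_0^1(\Omega)$ solve $-\Delta u=f$. Define*

$$r_k(v,\mu)=\langle g,\mu\rangle-(f,v)\ \text{ on }V_k,\qquad r_l(v,\mu)=\langle g,P\mu\rangle-(f,v)\ \text{ on }V_l.$$

*With $\|\cdot\|_*$ denoting the respective dual energy norms,*

$$\Theta(g)\lesssim|\langle g,\pi^ku-P\pi^lu\rangle|+(h/l)^2\|f\|^2+\|r_k\|_*^2+\|r_l\|_*^2.$$

*Proof.* For $n\in\{k,l\}$ put $\ell_n(\underline v)=(f,v)+r_n(\underline v)$. Let $\underline x_n\in V_n$ be the Riesz representative of $\ell_n$. By the minimum defining the condensed forms,

$$\|\ell_k\|_*^2=\langle g,A_k^{-1}g\rangle,\qquad\|\ell_l\|_*^2=\langle g,PA_l^{-1}P^*g\rangle.$$

By (10) and elliptic regularity,

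$$0\le\|\ell_n\|_*^2-2\ell_n(I_nu)+\|I_nu\|_n^2=\|\underline x_n-I_nu\|_n^2\lesssim(h/n)^2\|f\|^2+\|r_n\|_*^2.$$

By (4) and (T1),

$$\big|\,\|I_nu\|_n^2-\|\nabla u\|^2\big|\le\|\nabla u-\Pi^n\nabla u\|^2+\sum_Ts_T(I_nu,I_nu)\lesssim(h/n)^2\|f\|^2.$$

Thus

$$\|\ell_n\|_*^2=2\ell_n(I_nu)-\|\nabla u\|^2+O\big((h/n)^2\|f\|^2+\|r_n\|_*^2\big).$$

Subtracting the identities for $n=k$ and $n=l$ proves the lemma. $\square$

**Proposition 7.** *Let $R$ be the patch smoother on $M_k$.*

*(a) For the injection, $\Theta(g)\lesssim(h/l)\|g\|_\Gamma^2$.*

*(b) For the injection, $\Theta(g)\lesssim\beta(k,l)|g|_R^2$.*

*(c) For the averaged prolongation, $\Theta(g)\lesssim|g|_R^2$.*

*Proof of (a).* We spread $g$ over a layer of width comparable to $h/l$. Put $\delta=1/(2l)$ and

$$(Q_Tv)(x)=\frac1\delta\int_{1-\delta}^1v\big(x_T+t(x-x_T)\big)\,dt,\qquad x\in\partial T.$$

In the coordinates $(t,x)$, the volume element is $t^{d-1}(x-x_T)\cdot\mathbf n\,dt\,dS$. It is comparable to $h\,dt\,dS$ for $t\ge1/2$. Cauchy–Schwarz and integration along rays therefore give

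$$\|Q_Tv\|_{\partial T}\lesssim(l/h)^{1/2}\|v\|_T,\qquad\|w-Q_Tw\|_{\partial T}\lesssim(h/l)^{1/2}\|\nabla w\|_T.$$

Define $f$ by $(f,v)=\frac12\sum_T\langle g,Q_Tv\rangle_{\partial T}$ for all $v\in L^2(\Omega)$. Then $\|f\|\lesssim(l/h)^{1/2}\|g\|_\Gamma$. Since $g=0$ on $\partial\Omega$,

$$r_n(v,\mu)=\frac12\sum_T\langle g,\mu-Q_Tv\rangle_{\partial T},\qquad n\in\{k,l\}.$$

Take $w$ from Lemma 3 in degree $n\ge l$. Then

$$\|\mu-Q_Tv\|_{\partial T}\le\|\mu-w\|_{\partial T}+\|w-Q_Tw\|_{\partial T}+\|Q_T(w-v)\|_{\partial T}\lesssim(h/l)^{1/2}\|\underline v\|_{n,T}.$$

Hence $\|r_n\|_*^2\lesssim(h/l)\|g\|_\Gamma^2$.

Finally, apply Lemma 1(b) to $u$ minus its approximation from (T1). This gives

$$\|\pi^ku-\pi^lu\|_\Gamma\le\|u-\pi^lu\|_\Gamma\le\Big(\sum_T\|u-\Pi^lu\|_{\partial T}^2\Big)^{1/2}\lesssim(h/l)^{3/2}\|f\|\lesssim(h/l)\|g\|_\Gamma.$$

All four terms in Lemma 6 are now $\lesssim(h/l)\|g\|_\Gamma^2$.

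*Common part of (b) and (c).* Define $f$ by $(f,v)=\langle g,\pi^kJv\rangle$ for all $v\in L^2(\Omega)$. Apply (13) to $I_kJv$ and use (4) and (11). Together with (14), this gives

$$h\|f\|+\|r_k\|_*\lesssim|g|_R. \tag{15}$$

*Proof of (b).* Write $\beta=\beta(k,l)\ge1$. The functional $r_l$ is the restriction of $r_k$ to $V_l\subset V_k$. So (6) gives $\|r_l\|_*^2\lesssim\beta|g|_R^2$.

Since $J\Pi^ku=J\Pi^lu$, we have

$$\langle g,\pi^ku-\pi^lu\rangle=r_k(I_ku-I_lu).$$

On each cell, $I_ku-I_lu=(I_k-I_l)(u-\Pi^1u)$. By (4) and (6), $\|I_ku-I_lu\|_k\lesssim\beta^{1/2}h\|f\|$. Lemma 6 and (15) give the claim.

*Proof of (c).* Now $r_l(v,\mu)=(f,U_l\mu-v)$. Orthogonality gives $\|(v-U_l\mu,0)\|_l\le\|(v,\mu)\|_l$. So (9) implies $\|r_l\|_*\lesssim h\|f\|$.

Put $z=\Pi^lu-U_l\pi^lu$. Then

$$\langle g,\pi^ku-P\pi^lu\rangle=\langle g,\pi^k(u-Ju)\rangle+(f,z).$$

Apply (13) to $I_k(u-Ju)$ and use (4) and (11). The first term is $\lesssim|g|_R\,h\|f\|$ in absolute value.

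For the second term, orthogonality, (10) and (9) give

$$\|(z,0)\|_l^2=\underline a_l(I_lu,(z,0))\lesssim|(f,z)|+h\|f\|\,\|(z,0)\|_l\lesssim h\|f\|\,\|(z,0)\|_l.$$

Using (9) again, $|(f,z)|\lesssim h^2\|f\|^2$. Lemma 6 and (15) finish the proof. $\square$

*Proof of Theorem 1.* By Lemma 1(a), $\|G(0,\mu)\|_T\lesssim kh^{-1/2}\|\mu\|_{\partial T}$. With (3), this gives the bound of [DH],

$$\lambda_{\max}(A_k)\le\sup_{\mu\ne0}\frac{\|(0,\mu)\|_k^2}{\|\mu\|_\Gamma^2}\lesssim\frac{k^2}h.$$

For a standard smoother, Proposition 7(a) therefore yields $\Theta(g)\lesssim(k^2/l)\langle Rg,g\rangle$. So in all three cases, on every level,

$$\Theta(g)\le K\langle Rg,g\rangle,\qquad K=C\kappa.$$

We finish with the induction of [BPX]. Fix a level, with $k=k_j$ and $l=k_{j-1}$, and put $Z=PA_l^{-1}P^*A_k$. The operator inequalities below refer to the $a_k$ inner product. Taking $g=A_k\mu$ gives

$$-K(1-S)\le1-Z\le K(1-S).$$

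By induction, each $E_j$ is self-adjoint in its energy inner product. Formula (1) reads $E_j=S^N(1-Z+Y)S^N$, where $Y=PE_{j-1}^2A_l^{-1}P^*A_k$. For $\tilde\mu=A_l^{-1}P^*A_k\mu$ we have

$$a_k(Y\mu,\mu)=a_l(E_{j-1}\tilde\mu,E_{j-1}\tilde\mu),\qquad a_k(Z\mu,\mu)=a_l(\tilde\mu,\tilde\mu).$$

Hence

$$0\le Y\le\rho(E_{j-1})^2Z. \tag{16}$$

Put $\gamma=K/(K+N)$ and suppose $\rho(E_{j-1})\le\gamma$. For $0\le s\le1$ we have $2Ns^{2N}(1-s)\le1-s^{2N}$. Therefore

$$E_j\le S^N\big[(1-\gamma^2)(1-Z)+\gamma^2\big]S^N\le\frac{(1-\gamma^2)K}{2N}(1-S^{2N})+\gamma^2S^{2N}\le\gamma.$$

The last step uses $(1-\gamma^2)K/(2N)\le(1-\gamma)K/N=\gamma$. For $N\ge K$ we also have

$$E_j\ge-KS^{2N}(1-S)\ge-\frac K{2N}\ge-\gamma.$$

Thus $\rho(E_j)\le\gamma$. $\square$

**Remark.** Proposition 7(a) proves the regularity-and-approximation criterion of [DH, Lemma 6.1] with $\max_j\sigma_jk_j$ in place of $\max_j\sigma_j^{5/4}k_j^{7/4}$. Their appeal to [BPX] therefore gives the same improvement for the nonsymmetric smoothers that they allow.

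## 8. Proof of Theorem 2

Put $k=k_j$, $l=k_{j-1}$, $A=A_k$, $\lambda=\lambda_{\max}(A)$ and $S=1-A/\lambda$. Let $Z$ be as in the preceding proof. Fix an interior edge $F$.

**Step 1: $\lambda\gtrsim k^2/h$.** Let $T$ be a triangle with edge $F$, and let $z$ be an endpoint of $F$. Let $t$ be the affine function that vanishes at $z$ and equals $1$ on the opposite edge of $T$. Let $b$ be a unit tangent vector of that opposite edge. Shape regularity gives $|b\cdot\mathbf n|\gtrsim1$ on $F$.

Let $t_1$ be the smallest node of the $(k+1)$-point Gauss rule on $[0,1]$. It is classical that $t_1\lesssim k^{-2}$. Let $q\in\mathbb P^k$ be the Lagrange polynomial of this node. The rule is exact in degree $2k+1$, so $\int_0^1tq^2\,dt=t_1\int_0^1q^2\,dt$.

The field $\tau=q(t)\,b$ is divergence-free. Define $\mu=\tau\cdot\mathbf n$ on $F$ and $\mu=0$ elsewhere. Then

$$\|\tau\|_T^2=2|T|\int_0^1tq^2\,dt\lesssim hk^{-2}\|\mu\|_\Gamma^2,$$

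$$\|\mu\|_\Gamma^2=D_T((U_k\mu,\mu),\tau)\le\|\mu\|_a\|\tau\|_T.$$

Together these give $\|\mu\|_a^2\gtrsim(k^2/h)\|\mu\|_\Gamma^2$.

**Step 2: an error that the coarse level does not see.** Let $L_n$ be the Legendre polynomial of degree $n$, mapped affinely to $F$ and extended by zero. For $2\le n\le k$ put $\chi_n=L_n-L_{n-2}$. This function vanishes at both endpoints of $F$.

On the reference edge, $\|\chi_n\|^2\simeq1/n$ and $\|\chi_n'\|^2\simeq n$, because $\chi_n'=(2n-1)L_{n-1}$. By interpolation, $\chi_n$ is uniformly bounded in $H^{1/2}$ of the boundary of the reference triangle. So on each triangle adjacent to $F$ it has an extension $w$ with $\|\nabla w\|_T\lesssim1$. By (4),

$$a_k(\chi_n,\chi_n)\lesssim1. \tag{17}$$

Choose $n$ and $g$ as follows.

- If $k\ge l+3$, take $n=l+3$ and $g=\chi_n$.
- If $k\le l+2$, take $n=k$ and $g=L_k$.

In both cases $g\perp M_l$ and $\langle g,\chi_n\rangle=\|g\|_\Gamma^2\simeq h/l$. Put $e=A^{-1}g$. Then $Ze=0$, and by (17),

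$$\|e\|_a^2\ge\frac{\langle g,\chi_n\rangle^2}{a_k(\chi_n,\chi_n)}\gtrsim\frac hl\|g\|_\Gamma^2. \tag{18}$$

**Step 3: this error decays slowly.** Put $\xi=(1-S^N)e$ and $\theta=(N/\lambda)\|g\|_\Gamma^2$. For every integer $i\ge1$ we have $0\le1-S^i\le1$ and $1-S^i\le iA/\lambda$. Hence

$$\|S^Ne\|_a^2\ge\|e\|_a^2-2\theta,\qquad\|\xi\|_a^2\le\theta,\qquad\|A\xi\|_\Gamma^2\le(N/\lambda)\,a_k(g,g).$$

By (16), $E_j\ge S^N(1-Z)S^N$, whether or not the coarser cycles converge. Since $Z$ is self-adjoint for $a_k$ and $Ze=0$,

$$a_k(E_je,e)\ge\|e\|_a^2-2\theta-a_k(Z\xi,\xi).$$

We claim that $a_k(Z\xi,\xi)\lesssim\theta$. If $k\ge l+3$, Proposition 7(a) and (17) give

$$a_k(Z\xi,\xi)\le\|\xi\|_a^2+\Theta(A\xi)\lesssim\theta+\frac hl\cdot\frac N\lambda\lesssim\theta.$$

If $k\le l+2$, then (6) gives $a_k(\nu,\nu)\lesssim a_l(\nu,\nu)$ for $\nu\in M_l$. Therefore

$$a_l(Z\xi,Z\xi)=a_k(Z\xi,\xi)\lesssim a_l(Z\xi,Z\xi)^{1/2}\|\xi\|_a,$$

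and again $a_k(Z\xi,\xi)\lesssim\theta$.

Finally, Step 1 and (18) give $\theta\lesssim(Nl/k^2)\|e\|_a^2$. Hence $\rho(E_j)\ge1-CNl/k^2$, which is the claim. $\square$
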